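\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\rand}{\textsf{Rand}}
\newcommand{\equ}{\textsf{EqualSharing}}
\newcommand{\cut}{\textsf{RandCut}}
\newcommand{\rsh}{\textsf{RankedSharing}}
\newcommand{\res}{\textsf{Reserve}}

\title{\bf MinSum Coordination Mechanisms for Routing over Time\\ in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We design queuing policies for selfish routing over time. Each job chooses a route through an arbitrary network, each link schedules its own traffic, and the social cost is the weighted sum of completion times. For parallel links, Cole, Correa, Gkatzelis, Mirrokni and Olver obtained a constant price of anarchy and asked for an extension to networks. The bound known for general networks is polynomial in the number $D$ of links on a route. Our method lets a congested link postpone a random part of its traffic, and treats the postponed weight as a price.

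First, for nonatomic flows over time, we give a strongly local policy whose price of anarchy is bounded by a constant in every multicommodity network.

Next, we consider store-and-forward packets with arbitrary weights, sizes, link speeds and release dates. We give a strongly local policy that always has a pure Nash equilibrium and has price of anarchy $O(\log D)$. This is optimal among mechanisms based on a fixed ranking of the packets.

Finally, we obtain a constant price of anarchy for packets in every network, even with unrelated processing times, if control messages can be sent along each packet's own route. The bounds for packets extend to coarse correlated equilibria.
\end{abstract}

\section{Introduction}

The operator of a large network usually cannot dictate routes. What it does control is the way each link serves its queue. A \emph{coordination mechanism}~\cite{CKN09} is a choice of such a policy for every link. It defines a game among the users, and it is judged by its \emph{price of anarchy} (PoA): the worst ratio between the social cost of an equilibrium and the cost of an optimal centralized solution.

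For the weighted sum of completion times on parallel links, that is, on unrelated machines, Cole et al.~\cite{CCGMO11} showed that simple policies have a constant PoA. They proved a bound of $4$ for Smith's Rule, and improved it to $32/15$ with a randomized policy called \rand. Their paper ends by asking for local queuing policies for networks in which routing takes place over time. Bhattacharya, Kulkarni and Mirrokni~\cite{BKM14} treated trees with a single source, with a polylogarithmic bound for unweighted jobs and a bound depending on the depth for weighted jobs. Kulkarni and Mirrokni~\cite{KM15} treated general graphs, with a bound polynomial in the \emph{dilation} $D$, the largest number of links on a route. We know of no better bound for general networks.

Two difficulties appear once routes have many links. The first is pipelining. If $n$ unit packets share a path of $D$ links, all of them can arrive by time $n+D$, while adding up the congestion link by link suggests a delay of $nD$. So the quadratic forms that describe the cost on parallel links no longer describe it here. The second is that a deviating packet changes the schedule of the others, and the change can travel ahead of it along a shorter path. The congestion it meets need not resemble the congestion at equilibrium.

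In this paper we handle the first difficulty by dividing time into phases of doubling length. In each phase a job makes one attempt to cross the network, and a congested link may stop it until the next phase. We arrange that the risk of being stopped on a link is controlled by the weight that this link actually stops. This weight acts as a price. A job is stopped at most once per phase, however long its route, so the sum of all prices is bounded by the weight of the unfinished jobs. The second difficulty disappears for nonatomic flows. For packets we overcome it in two ways: by a ranking, and by a coupling that hides any single packet from the rest.

\paragraph{Our Results.}
All our bounds allow arbitrary networks, sources, destinations, weights and release dates. They compare an equilibrium with the best choice of routes \emph{and} schedule. The policies are randomized and may idle.

We begin with nonatomic flows over time. Under the policy \cut, a link orders the arriving flow by \rand\ and admits as much as its capacity allows. The policy is strongly local, an equilibrium always exists, and the PoA is at most $288$ (Theorem~\ref{thm:flow}).

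We then turn to packets, in the setting of~\cite{BKM14,KM15} where packets have sizes and links have speeds. The strongly local policy \rsh\ has PoA $O(\log D)$ (Theorem~\ref{thm:rank}), an exponential improvement in the dependence on $D$. For unrelated processing times between $1$ and $p_{\max}$, the bound is $O(\log(Dp_{\max}))$. The policy always has a pure Nash equilibrium (PNE). It rests on a fixed ranking of the packets, and we show that every mechanism of this kind has PoA $\Omega(\log D)$.

Finally, the mechanism \res\ has a constant PoA for packets with unrelated processing times (Theorem~\ref{thm:res}). The constant bound of~\cite{CCGMO11} thus extends from parallel links to all networks. This mechanism is decentralized, but it is not strongly local: the links on a packet's route exchange instantaneous control messages about that packet. Whether packets admit a constant PoA with no messages remains open. We have not optimized any of the constants.

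\paragraph{Other Related Work.}
Hoefer et al.~\cite{HMRT11} studied the existence and complexity of equilibria in routing over time under local policies. Harks et al.~\cite{HPSTV18} analyzed priority lists, and Schmand et al.~\cite{SSS25} analyzed FIFO queues. Nash flows over time with FIFO queues were studied by Koch and Skutella~\cite{KS11}. The efficiency bounds of~\cite{BFA11,CCO22} for that model concern a single source and sink. Kashaev~\cite{Kas25} extended the bounds of~\cite{CCGMO11} to congestion games. There a player's cost is a sum of static link costs, so neither of the two difficulties arises.

We borrow several ideas. Phases of doubling length are standard for min-sum objectives~\cite{HSSW97}, and random starting times are standard in packet routing~\cite{LMR94}. Lemma~\ref{lem:main} is a smoothness argument~\cite{Rou09} in the spirit of the dual fitting analyses of~\cite{BIKM14,KM15}. Reading losses as prices is familiar from congestion control~\cite{KMT98}. The exponential tolls of \rsh\ and our lower bound adapt ideas from online routing~\cite{AAP93}. In \res, we use the threshold argument from auction theory, and we hide one participant behind a noisy threshold as in differential privacy~\cite{DMNS06}. We also use product-form queueing networks~\cite{BCMP75,Kel79}. Shah, Walton and Zhong~\cite{SWZ14} simulated such a network to drive a real schedule in a stochastic setting.

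\section{Preliminaries}\label{sec:prelim}

\paragraph{Packets.}
A network has a finite set of links. Each job $j$ in a finite set $J$ has a weight $w_j>0$, a release date $r_j\ge0$, and a finite nonempty set of routes, for example all simple paths from its source to its destination. A route is a nonempty sequence of at most $D$ distinct links. Job $j$ needs $p_{ej}\ge1$ units of processing on link $e$, where the lower bound only fixes the unit of time. It can start on a link only after leaving the previous one, and it finishes when it leaves the last. A link has unit capacity, which it may divide among its jobs by time-multiplexing. We write
\[
\rho_{ej}=p_{ej}/w_j\qquad\text{and}\qquad d_j(P)=\sum_{e\in P}p_{ej}.
\]
Processing times are \emph{related} if $p_{ej}=p_j/s_e$ for job sizes $p_j$ and link speeds $s_e$. The model of~\cite{CCGMO11} is the case $D=1$ with no release dates.

A profile $\x$ specifies a route $x_j$ for each job. Given a mechanism, job $j$ wants to minimize its expected completion time $c_j(\x)$, and the social cost is $C(\x)=\sum_jw_jc_j(\x)$. A distribution over profiles is a \emph{coarse correlated equilibrium} if no job lowers its expected cost by switching to a fixed route. This includes pure and mixed Nash equilibria, and for packets our PoA bounds refer to this notion. We let $\OPT$ be the optimal cost over all routes and all preemptive schedules.

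Our analysis uses only two facts about the optimum. Any feasible schedule, with routes $x_j^*$ and completion times $c_j^*$, satisfies
\begin{equation}\label{eq:opt}
r_j+d_j(x_j^*)\le c_j^*\quad\text{for all }j,
\qquad\qquad
\sum_{j:\ e\in x_j^*,\ c_j^*\le t}p_{ej}\le t\quad\text{for all }e,t.
\end{equation}

\paragraph{Flows over time.}
In the nonatomic model, each $j\in J$ is a commodity consisting of a mass $m_j$ of infinitesimal particles. These have weight $w_j$ per unit mass, release date $r_j$, and a common set of routes. Link $e$ has a transit time $\tau_e\ge1$. The rates $f_{ej}(t)$ at which the commodities enter it must satisfy $\sum_jp_{ej}f_{ej}(t)\le1$, where the $p_{ej}>0$ are arbitrary. An ordinary capacity corresponds to $p_{ej}$ not depending on $j$. Particles may wait at nodes.

In this model we put $d_j(P)=\sum_{e\in P}\tau_e$. Then \eqref{eq:opt} holds with the sum over jobs read as an integral over particles. A profile divides each commodity among its routes. It is an equilibrium if every route in use minimizes the expected completion time of a particle of that commodity.

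\paragraph{Policies.}
A policy is \emph{strongly local} if a link acts only on a common clock, its own random bits, and the jobs that have physically reached it. Of these jobs it knows the arrival times, weights, IDs and processing times on this link. A policy may idle, and it may hold a job after processing it.

Two policies from~\cite{CCGMO11} serve as building blocks. \equ\ divides the capacity of a link equally among the jobs present. \rand\ puts job $j$ last with probability proportional to $\rho_{ej}$, and recurses on the rest. Equivalently, each job draws an independent \emph{bid} $\beta$, exponentially distributed with mean $1/\rho_{ej}$, and jobs are ordered by decreasing bid. Note that
\begin{equation}\label{eq:bid}
\Pr\{\beta<\lambda\}=1-e^{-\lambda\rho_{ej}}\le\lambda\rho_{ej}.
\end{equation}

\paragraph{Phases and prices.}
Each of our mechanisms has a parameter $b\ge2$ and divides time into consecutive phases $k=0,1,2,\dots$, where phase $k$ has length $b2^k$. When discussing a single phase we write $T=2^k$. Let $W_k(\x)$ be the expected total weight of the jobs, released or not, that are unfinished at the end of phase $k$. Then
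\begin{equation}\label{eq:W}
\sum_{k\ge0}b2^kW_k(\x)\le C(\x).
\end{equation}

\begin{definition}\label{def:priced}
Let $A\ge1$. A mechanism is \emph{$A$-priced} if, for every profile $\x$, the cost $C(\x)$ is finite and there are prices $\pi_{ek}\ge0$ with the following two properties.
\begin{itemize}
\item[(P1)] $\displaystyle\sum_k4^k\sum_e\pi_{ek}\le A\sum_k2^kW_k(\x)$.
\item[(P2)] Let $j$ be a job and $P$ one of its routes. Let $u_k$ be the probability that $j$ is unfinished at the end of phase $k$ in the profile $(P,\x_{-j})$. If $2^k\ge8A(r_j+d_j(P))$, then
\[
u_k\le\tfrac14u_{k-1}+\sum_{e\in P}\rho_{ej}\pi_{ek}.
\]
\end{itemize}
\end{definition}

The condition in (P2) implies that $k\ge3$ and that $j$ is released before phase $k$ begins. The prices depend on $\x$, but not on the deviating job.

\begin{lemma}\label{lem:main}
An $A$-priced mechanism has PoA at most $96Ab$.
\end{lemma}
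\begin{proof}
Fix a profile $\x$ and a feasible schedule with routes $x_j^*$, completion times $c_j^*$ and cost $C^*$. Let $k_j$ be the least $k$ with $2^k\ge8Ac_j^*$. Since $c_j^*\ge1$, we have $2^{k_j}<16Ac_j^*$. By \eqref{eq:opt}, property (P2) applies to $P=x_j^*$ for all $k\ge k_j$. Put
\[
Y_j=\sum_{k\ge k_j}2^k\sum_{e\in x_j^*}\rho_{ej}\pi_{ek}
\qquad\text{and}\qquad
Z_N=\sum_{k=k_j}^N2^ku_k.
\]
Summing (P2) gives $Z_N\le\frac14(2^{k_j}+2Z_N)+Y_j$, so $Z_N\le\frac12 2^{k_j}+2Y_j$ for every $N$. With $u_{-1}=1$, it follows that
\[
c_j(x_j^*,\x_{-j})\le\sum_{k\ge0}b2^ku_{k-1}
\le2b\,2^{k_j}+2b\sup_NZ_N\le48Ab\,c_j^*+4bY_j.
\]

By \eqref{eq:opt}, the jobs with $k_j\le k$ put a load of at most $2^k/(8A)$ on each link in the fixed schedule. Hence, by (P1) and \eqref{eq:W},
\[
\sum_jw_jY_j=\sum_k2^k\sum_e\pi_{ek}\sum_{j:\ e\in x_j^*,\ k_j\le k}p_{ej}
\le\frac1{8A}\sum_k4^k\sum_e\pi_{ek}\le\frac{C(\x)}{8b}.
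\]
We conclude that
\[
\sum_jw_jc_j(x_j^*,\x_{-j})\le48Ab\,C^*+\tfrac12C(\x).
\]
At an equilibrium, the expectation of the left side is at least $\E\,C(\x)$, which is finite. So $\E\,C(\x)\le96Ab\,C^*$. For flows the same proof applies, with integrals over particles in place of sums over jobs.
\end{proof}

\section{Strongly Local Coordination Mechanisms}

\subsection{Flows over Time}\label{sec:flow}

The policy \cut\ has $b=3$, so a phase consists of three intervals of length $T$. No flow enters a link during the first third. At the end of that third, each particle waiting at a node receives a starting time, uniformly distributed over the second third. At its starting time it is \emph{offered} to its next link. A particle that comes off a link during the last two thirds is offered to its next link at once.

Let $a_{ej}(t)$ be the rate at which commodity $j$ is offered to link $e$. Each offered particle draws a fresh bid, and the link admits those whose bids exceed
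\[
\lambda_e(t)=\min\Bigl\{\lambda\ge0:\ \sum_jp_{ej}a_{ej}(t)e^{-\lambda\rho_{ej}}\le1\Bigr\}.
\]
Thus it admits commodity $j$ at rate $a_{ej}(t)e^{-\lambda_e(t)\rho_{ej}}$, which respects the capacity. The other particles are \emph{stopped}, and wait where they are for the next phase. Since transit times are at least $1$, these rules determine all rates by induction over unit time intervals.

\begin{lemma}\label{lem:flowpay}
At time $t$, link $e$ stops weight at a rate of at least $\lambda_e(t)$.
\end{lemma}
\begin{proof}
Suppose $\lambda=\lambda_e(t)>0$, so that the constraint defining $\lambda$ is tight. Using $1-e^{-z}\ge ze^{-z}$,
\[
\sum_jw_ja_{ej}(t)\bigl(1-e^{-\lambda\rho_{ej}}\bigr)
\ge\lambda\sum_jp_{ej}a_{ej}(t)e^{-\lambda\rho_{ej}}=\lambda.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:flow}
For flows over time in any network, the PoA of \cut\ is at most $288$.
\end{theorem}
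\begin{proof}
We show that \cut\ is $1$-priced. Let $\pi_{ek}=\frac1T\int\lambda_e(t)\,dt$, where the integral is over phase $k$. A particle is stopped at most once in a phase, and is then unfinished at its end. So Lemma~\ref{lem:flowpay} gives $T\sum_e\pi_{ek}\le W_k(\x)$, which implies (P1).

Consider a particle of commodity $j$ on a route $P$, and a phase $k\ge1$ with $T\ge r_j+d_j(P)$. Any transit that is under way when the phase begins ends within the first third. So if the particle is still unfinished after that third, it receives a starting time. Unless it is stopped, it then finishes within the phase. It is due at each remaining link at its starting time plus a fixed offset, and this time has density at most $1/T$. A single particle does not affect $\lambda_e$. By \eqref{eq:bid} and a union bound, the particle is stopped with probability at most $\sum_{e\in P}\rho_{ej}\pi_{ek}$. This proves (P2).

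Finally, take a phase $k\ge1$ in which $T$ exceeds every $r_j+d_j(P)$ and every $\sum_jm_jp_{ej}$. Then $a_{ej}(t)\le m_j/T$, so nothing is stopped and every particle finishes. Hence $C(\x)$ is finite, and Lemma~\ref{lem:main} applies with $A=1$ and $b=3$.
\end{proof}

\subsection{Packets}

A packet can affect the traffic that it will later meet. Our next policy prevents this by ranking the jobs so that no job affects those above it.

Suppose that there are sizes $p_j$, speeds $s_e$ and a number $\Gamma\ge1$ such that
\[
q_{ej}\le p_{ej}\le\Gamma q_{ej},\qquad\text{where }q_{ej}=p_j/s_e.
\]
For related processing times we take $\Gamma=1$. For unrelated ones we take $p_j=s_e=1$ and $\Gamma=p_{\max}$. Jobs are ranked by decreasing $w_j/q_{ej}$, with ties broken by ID. This ranking is the same on every link, and in both cases a link can compute it on its own. The links share the parameter $B=\lceil\log_2(D\Gamma)\rceil+4$.

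The policy \rsh\ has $b=4B$. At the start of a phase, every released and unfinished job receives a starting time, uniformly distributed over the first half of the phase. At that time it becomes \emph{active} on its current link. Active jobs are treated as follows.
\begin{itemize}
\item A job $j$ that becomes active on link $e$ gets a \emph{window} of length $2Bp_{ej}$, and draws a fresh \emph{budget}, uniform on $[0,1]$.
\item While $j$ is the $i$-th highest ranked active job on $e$, it pays a \emph{toll} at rate $2^{i-B}/(Bq_{ej})$. If $i\le B$, a fraction $1/B$ of the link is set aside for it.
\item If the toll paid in this window reaches the budget, $j$ is \emph{stopped}, and stays on $e$ until the next phase. Otherwise it leaves $e$ when the window ends, and at once becomes active on its next link, if any.
\end{itemize}
When the phase ends, all jobs become inactive and remain where they are. Tolls are only counters kept by the link; no money changes hands.

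A job that is not stopped during its window has indeed been processed. In a position $i>B$ it pays at a rate above $1/(Bp_{ej})$, so it spends less than $Bp_{ej}$ time in such positions. For the rest of the window it is served at rate $1/B$, which is enough.

Let $g_e(t)$ be the sum, over the active jobs on $e$ at time $t$, of weight times toll rate.

\begin{lemma}\label{lem:tollpay}
For every profile $\x$ and phase $k$, we have $\sum_e\E\int g_e(t)\,dt\le W_k(\x)$, where the integral is over the phase.
\end{lemma}
\begin{proof}
Consider one window of a job. Let $\theta$ be the toll that the job would pay, up to the end of the window or of the phase, if it were never stopped. This is determined by the start of the window and by the higher ranked jobs, so it is independent of the budget. Given $\theta$, the job pays at most $\min\{\theta,1\}$, and it is stopped with probability $\min\{\theta,1\}$. Summing over windows, the expected toll of a job in the phase is at most the probability that it is stopped in the phase. A stopped job is unfinished at the end of the phase, and the lemma follows.
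\end{proof}

\begin{theorem}\label{thm:rank}
For packets in any network, the PoA of \rsh\ is at most $384B$. This is $O(\log D)$ for related processing times, and $O(\log(Dp_{\max}))$ for unrelated ones.
\end{theorem}
\begin{proof}
We show that the policy is $1$-priced. Let $\pi_{ek}=\frac1T\E\int g_e(t)\,dt$, where the integral is over phase $k$ in the profile $\x$. Lemma~\ref{lem:tollpay} gives (P1).

For (P2), run $\x$ and $(P,\x_{-j})$ with the same random numbers for all jobs other than $j$. The jobs ranked above $j$ behave identically in the two runs, and independently of the random numbers of $j$. Let $n_e(t)$ be the number of these jobs that are active on $e$ at time $t$. Let $\hat g_e(t)$ be their contribution to $g_e(t)$.

Each such job $j'$ has $w_{j'}/q_{ej'}\ge w_j/q_{ej}$. Since $2^{n+1}=2+\sum_{i=1}^n2^i$, the toll rate of $j$ on $e$ is
\begin{equation}\label{eq:toll}
\frac{2^{n_e(t)+1-B}}{Bq_{ej}}
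=\frac{2^{1-B}}{Bq_{ej}}+\sum_{i=1}^{n_e(t)}\frac{2^{i-B}}{Bq_{ej}}
\le\frac{2^{1-B}}{Bq_{ej}}+\frac{\hat g_e(t)}{w_j}.
\end{equation}

Suppose that $j$ is unfinished when phase $k$ begins. Its starting time determines a planned window on each remaining link. These windows have total length at most $2Bd_j(P)\le2BT$, so $j$ finishes in this phase unless it is stopped. Given the starting time and the higher ranked jobs, the probability that it is stopped is at most the integral of \eqref{eq:toll} over all planned windows.

The first term of \eqref{eq:toll} contributes at most $4D\Gamma2^{-B}\le\frac14$. For the second term, recall that the starting time is uniform on an interval of length $2BT$. It is independent of the higher ranked jobs and of the position of $j$. So any fixed time lies in the window on $e$ with probability at most $p_{ej}/T$. Taking expectations,
\[
u_k\le\tfrac14u_{k-1}+\sum_{e\in P}\frac{p_{ej}}{Tw_j}\,\E\!\int\hat g_e(t)\,dt
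\le\tfrac14u_{k-1}+\sum_{e\in P}\rho_{ej}\pi_{ek}.
\]

It remains to check that $C(\x)$ is finite. As $k$ grows, the probability that two starting times are within $2B\max_jd_j(x_j)$ of each other tends to zero. If no two are, every job is alone on its links and is stopped with probability at most $\frac14$. So in all late phases an unfinished job finishes with probability at least $\frac23$, whatever happened before. Since phase lengths only double, its expected completion time is finite. Lemma~\ref{lem:main} now applies with $A=1$ and $b=4B$.
\end{proof}

Call a mechanism \emph{ranked} if it has an ordering of jobs, determined by weights, sizes and IDs, such that adding or removing jobs below $j$ never changes the expected completion time of $j$. The next result, proved in Appendix~\ref{app:lower}, shows that for related processing times Theorem~\ref{thm:rank} is tight within this class.

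\begin{proposition}\label{prop:lower}
If $D$ is a power of two, every ranked mechanism has PoA at least $(1+\log_2D)/16$. This holds for unit weights and processing times, even if the mechanism is centralized.
\end{proposition}

\section{Improvements with Reservations}\label{sec:res}

To remove the logarithm we must give up the ranking. The mechanism \res\ first selects, in each phase, a set of jobs that overloads no link. It then moves these jobs through the network with only a constant slowdown. It has $b=17$.

\paragraph{The review.}
A job is a \emph{candidate} in a phase if it is released by the start of the phase and $d_j(x_j)\le T/16$. This includes jobs that have already finished, so that what happens in one phase has no effect on later reviews. At the start of the phase, each candidate files a request with the links on its route. The links then review their requests one link at a time, in any fixed order. A candidate is \emph{live} if no link has yet rejected it.

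When its turn comes, link $e$ draws a fresh bid for each live candidate that uses it. It also draws a \emph{quota} $Q_e$, uniform on $[T,2T]$. It orders these candidates by decreasing bid, keeps the longest prefix whose total processing time on $e$ is at most $Q_e$, and rejects the rest. A rejected job withdraws its other requests.

The \emph{cutoff} $\Lambda_e$ is the highest bid that $e$ rejects, or $0$ if it rejects none. Candidates that are live at the end are \emph{admitted}. They put a load of at most $2T$ on each link.

\paragraph{The tokens.}
For the rest of the phase the links process \emph{tokens}. Tokens of an admitted job $j$ are born at the start of $x_j$, as an independent Poisson process of rate $\nu=1/(4T)$. They follow $x_j$ and need the same processing as $j$. Each link serves its tokens by \equ.

Let $\sigma_e\le\frac12$ be $\nu$ times the admitted load on $e$. Link $e$ independently starts the phase with $n$ tokens with probability $(1-\sigma_e)\sigma_e^n$. Each of these independently belongs to an admitted job $j$ using $e$ with probability $\nu p_{ej}/\sigma_e$, and has a remaining processing time that is uniform on $(0,p_{ej})$.

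An unfinished admitted job waits until its first token born in this phase has advanced as far as the job itself. From then on they travel together, and the processing given to that token goes to the job. Processing given to any other token is idle time. At the end of the phase all tokens are discarded.

A link therefore needs only the weights and local processing times of its own users, and messages about those users. For each job and each link on its route, a phase involves one request, at most one withdrawal, and a constant expected number of token handovers. We assume that messages and reviews take no time.

\begin{theorem}\label{thm:res}
For packets with unrelated processing times in any network, the PoA of \res\ is at most an absolute constant, namely $96\cdot19\cdot17$.
\end{theorem}

The prices will be the expected cutoffs. We show in turn that they are paid for, that one job is unlikely to change them, and that an admitted job is likely to finish.

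\paragraph{Paying for the cutoffs.}

\begin{lemma}\label{lem:review}
Fix a profile and a phase. Let $S$ be a set of jobs whose routes put a load of at most $T/2$ on each link. Then
\[
T\sum_e\E\Lambda_e\le\tfrac{16}7\sum_{j\notin S}w_j.
\]
\end{lemma}
\begin{proof}
Consider link $e$ and condition on the earlier reviews. Let $j$ be a live candidate that uses $e$, with bid $\beta$, and condition also on $Q_e$ and the other bids. Let $h$ be the cutoff that would result if $j$ were placed first in the order. In that position $j$ would be kept, since $p_{ej}\le Q_e$.

If $\beta>h$, then $j$ is kept and $\Lambda_e=h$. If $\beta<h$, then $j$ comes after the job that bids $h$, so the prefix ending with $j$ exceeds the quota. In this case $j$ is rejected and $\Lambda_e\ge\beta$. Thus, almost surely,
\[
\Lambda_e\ind_{\{e\text{ keeps }j\}}\le\min\{\beta,h\}\le\Lambda_e.
\]
On the other hand,
\[
p_{ej}\,\E\min\{\beta,h\}=w_j\bigl(1-e^{-h\rho_{ej}}\bigr)=w_j\Pr\{\beta<h\}.
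\]
Removing the conditioning, every job $j$ that uses $e$ satisfies
\begin{equation}\label{eq:sandwich}
p_{ej}\,\E\bigl[\Lambda_e\ind_{\{e\text{ keeps }j\}}\bigr]\le w_j\Pr\{e\text{ rejects }j\}\le p_{ej}\,\E\Lambda_e.
\end{equation}
Here a job that is not a live candidate at the review of $e$ counts as neither kept nor rejected by $e$.

Whenever $\Lambda_e>0$, the load kept by $e$ exceeds $Q_e-T/16\ge\frac{15}{16}T$. Each job is rejected at most once. So, by the left inequality in \eqref{eq:sandwich}, the expected total rejected weight is at least $\frac{15}{16}T\sum_e\E\Lambda_e$. By the right inequality applied to the jobs of $S$, it is at most
\[
\sum_{j\notin S}w_j+\tfrac12T\sum_e\E\Lambda_e.
\]
Comparing the two bounds proves the lemma.
\end{proof}

\paragraph{Hiding one job.}
A change in one link's decision could spread through all later reviews. The purpose of the random quota is to absorb an extra job before this can start.

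\begin{lemma}\label{lem:hide}
Fix a phase and the routes of all jobs other than $j$. Let $P$ be a route on which $j$ is a candidate. The review with $j$ on $P$, with cutoffs $\Lambda_e$, can be coupled to the review without $j$, with cutoffs $\Lambda'_e$, so that:
\begin{itemize}
\item[(i)] the bids $(\beta_e)_{e\in P}$ of $j$ are independent of the review without $j$;
\item[(ii)] with probability at least $\frac{15}{16}$, we have $\Lambda_e=\Lambda'_e$ for all $e$, and $j$ is rejected only if $\beta_e<\Lambda'_e$ for some $e\in P$.
\end{itemize}
\end{lemma}
\begin{proof}
Draw all bids in advance and use them in both reviews. Independently, draw the quotas $Q'_e$ for the review without $j$. This gives (i). We define the quotas $Q_e$ of the review with $j$ one link at a time.

If $e\notin P$, or if $j$ is no longer live, put $Q_e=Q'_e$. Otherwise, let $V$ be the total processing time on $e$ of the live candidates that bid more than $\beta_e$. For $q\in[T,2T-p_{ej}]$ define
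\[
\psi(q)=\begin{cases}q&\text{if }q<V,\\ q+p_{ej}&\text{if }q\ge V.\end{cases}
\]
This map is injective and preserves length. Its image is $[T,2T]$ with an interval of length $p_{ej}$ removed. Extend $\psi$ by translating $(2T-p_{ej},2T]$ onto that interval, and put $Q_e=\psi(Q'_e)$. Given all bids and all earlier reviews, $Q_e$ is uniform on $[T,2T]$. So both reviews have the correct distribution.

With probability at least $1-d_j(P)/T\ge\frac{15}{16}$, we have $Q'_e\le2T-p_{ej}$ for all $e\in P$. On this event we show by induction that each link rejects the same jobs other than $j$ in both reviews, and has the same cutoff. This is clear at a link where $j$ is not a live user. At any other link there are two cases.

If $Q'_e<V$, then $Q_e=Q'_e$, and both reviews cut the order at the same job, which is ahead of $j$. So $j$ is rejected and $\beta_e<\Lambda'_e=\Lambda_e$.

If $Q'_e\ge V$, then $Q_e=Q'_e+p_{ej}$, so $j$ and all jobs ahead of it are kept. For the jobs behind $j$, the prefix sums and the quota have both increased by $p_{ej}$. So the same jobs are rejected, and $\Lambda_e=\Lambda'_e$.
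\end{proof}

\paragraph{Moving the admitted jobs.}
The initial tokens are chosen so that the following classical theorem applies. Its extension to general service times, including deterministic ones, is due to Barbour.

\begin{theorem}[{\cite{BCMP75,Bar76}; see \cite[Chapter 3]{Kel79}}]\label{thm:kelly}
Consider a network of processor-sharing queues of unit capacity. Customers of each class $j$ arrive as an independent Poisson process of rate $\nu$, follow a fixed route, and need $p_{ej}$ units of service at each queue $e$ on it. Suppose that $\sigma_e=\nu\sum_{j\text{ uses }e}p_{ej}<1$ for all $e$. Then the following distribution is stationary. The queues are independent, and queue $e$ holds $n$ customers with probability $(1-\sigma_e)\sigma_e^n$. Each of these independently has class $j$ with probability $\nu p_{ej}/\sigma_e$, and a remaining service time uniform on $(0,p_{ej})$.
\end{theorem}

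\begin{lemma}\label{lem:token}
Given the review and all earlier phases, an admitted job is unfinished at the end of the phase with probability at most $\frac18$.
\end{lemma}
\begin{proof}
For the analysis, let the tokens continue forever. By Theorem~\ref{thm:kelly} they form a stationary process. The expected number of tokens of $j$ in the network is
\[
\sum_{e\in x_j}\frac{\nu p_{ej}}{1-\sigma_e}\le2\nu d_j(x_j)\le\frac1{32}.
\]
By Little's law, the tokens of $j$ born in the first $12T$ time units spend an expected total time of at most $12T/32$ in the network. By Markov's inequality, the probability that one of them takes longer than $5T$ is at most $3/40$. The probability that none is born is $e^{-3}<1/20$. If neither event occurs, $j$ finishes within the $17T$ time units of the phase.
\end{proof}

\paragraph{The upper bound.}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We show that \res\ is $19$-priced. Fix $\x$, and let $\pi_{ek}$ be the expected cutoff of link $e$ in phase $k$. In all late phases every job is a candidate and none is rejected. So $C(\x)$ is finite by Lemma~\ref{lem:token}.

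For (P1), note that $\pi_{ek}=0$ for $k<4$, since there are no candidates. For $k\ge4$, let $S$ be the set of jobs finished by the end of phase $k-3$. Each of them was admitted in some phase up to $k-3$. So $S$ puts a load of at most $\sum_{i\le k-3}2^{i+1}<2^k/2$ on each link. Lemma~\ref{lem:review} applies to every possible value of $S$, and averaging gives $2^k\sum_e\pi_{ek}\le\frac{16}7W_{k-3}(\x)$. Therefore
\[
\sum_k4^k\sum_e\pi_{ek}\le\tfrac{128}7\sum_k2^kW_k(\x)\le19\sum_k2^kW_k(\x).
\]

For (P2), take $j$, $P$ and $k$ as in Definition~\ref{def:priced}, so that $j$ is a candidate on $P$ in phase $k$. Let $\Lambda'_e$ be the cutoffs in the review without $j$, and put
\[
z=\E\min\Bigl\{1,\sum_{e\in P}\rho_{ej}\Lambda'_e\Bigr\}
\qquad\text{and}\qquad
y=\sum_{e\in P}\rho_{ej}\pi_{ek}.
\]
By Lemma~\ref{lem:hide} and \eqref{eq:bid}, job $j$ is rejected in $(P,\x_{-j})$ with probability at most $\frac1{16}+z$.

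Next we compare $z$ with $y$. If $j$ is not a candidate on its original route $x_j$, then the review under $\x$ is the review without $j$, and $z\le y$. Otherwise, Lemma~\ref{lem:hide} applied to $x_j$ shows that the two reviews have the same cutoffs with probability at least $\frac{15}{16}$. In both cases $z\le\frac1{16}+y$. So $j$ is rejected with probability at most $\frac18+y$.

The review in phase $k$ is independent of all earlier phases. Together with Lemma~\ref{lem:token}, this gives
\[
u_k\le u_{k-1}\bigl(\tfrac18+y+\tfrac18\bigr)\le\tfrac14u_{k-1}+y.
\]
Lemma~\ref{lem:main} now applies with $A=19$ and $b=17$.
\end{proof}

\section{Existence of Equilibria}

\res\ induces a finite game with finite costs, so it has a mixed Nash equilibrium. The two strongly local policies have pure equilibria.

\begin{theorem}
Every game induced by \rsh\ has a PNE, and every game induced by \cut\ has an equilibrium.
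\end{theorem}
\begin{proof}
Under \rsh, let the jobs choose best responses one at a time, from the top of the ranking down. A later choice does not affect the cost of any route of an earlier job, so the result is a PNE.

Under \cut, the profiles form a product of simplices. By the usual application of Brouwer's theorem, it suffices to show that the cost of each route is continuous in the profile. The proof of Theorem~\ref{thm:flow} shows that all particles finish by a time that does not depend on the profile.

Take a convergent sequence of profiles, and keep track of the rates separately for each commodity and route. These rates are uniformly bounded, and $\lambda_e(t)$ is a continuous function of the rates offered at time $t$. The rates offered during a unit time interval are sums of earlier admitted rates and of waiting masses divided by $T$. The waiting masses are obtained from the profile and from integrals of earlier rates. By induction over these intervals and dominated convergence, all rates and all $\lambda_e(t)$ converge pointwise.

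The expected completion time on a route is a finite sum of integrals over starting times. Each integrand is a bounded completion time multiplied by factors of the form $e^{-\lambda_e(t)\rho_{ej}}$ or $1-e^{-\lambda_e(t)\rho_{ej}}$. So it converges too.
\end{proof}

\section{Concluding remarks}

A constant PoA is achievable in every network, by a strongly local policy for flows and with control messages for packets. The main question left open is whether packets admit a constant PoA with no messages. By Proposition~\ref{prop:lower}, such a policy cannot rest on a fixed ranking, so it would need another way to control the effect of a deviation. A first step would be to remove the dependence on $p_{\max}$ from Theorem~\ref{thm:rank}.

Our constants are far larger than those known for parallel links, and our policies idle a good deal. It would be interesting to know how well a policy can do if it must work whenever its queue is nonempty.

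\appendix

\section{A Lower Bound for Ranked Mechanisms}\label{app:lower}

The construction adapts the nested intervals used for online routing in~\cite{AAP93}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $D=2^M$, and let the network be a path of $D$ links. For $h=0,\dots,M$, divide the path into $2^h$ blocks of equal length. Class $h$ contains $D$ jobs for each block, and the block is their only route. All weights and processing times are $1$, and all release dates are $0$. Assign IDs so that class $h$ is ranked above class $h+1$. Let $I_h$ be the instance consisting of classes $0,\dots,h$. Its only profile is an equilibrium.

By pipelining, any one class can be completed in time $2D$. Running the classes in the order $h,h-1,\dots,0$ shows that
\[
\OPT(I_h)\le\sum_{i=0}^hD2^i\cdot2D(h-i+1)\le8D^22^h.
\]
Suppose the mechanism has PoA at most $R$. Let $a_h$ be the average expected completion time of the $D2^h$ jobs of class $h$ in $I_h$. Then $a_h\le8RD$. Since the mechanism is ranked, class $h$ has the same average in $I_M$.

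In $I_M$, each link is used by $N=(M+1)D$ jobs. The $i$-th of them to finish does so no earlier than time $i$, so their completion times add up to at least $N^2/2$. We average this bound over the links. A job of class $h$ uses a fraction $2^{-h}$ of the links, so
\[
\tfrac12(M+1)^2D^2\le\sum_{h=0}^M2^{-h}\cdot D2^ha_h\le8R(M+1)D^2.
\]
Hence $R\ge(M+1)/16$.
\end{proof}

\end{document}
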